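\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{eg}[subsection]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kbar}{\overline{k}}

\begin{document}

\title{Topology on flat cohomology via germs of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flat cohomology $H^n(k,G)$ of a group scheme over a local field can be
topologized by means of \v{C}ech cocycles or by means of algebraic families of
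cohomology classes. \v{C}esnavi\v{c}ius proved that the two topologies
coincide, for all $G$ locally of finite type and for a wide class of
topological fields $k$. We give a short proof of his theorem in its full
generality. We pull a family of classes back to the ring $A$ of germs of
continuous $k$-valued functions at a point of the parameter space. This ring
is Henselian, which settles degrees $n \ge 2$ for both topologies at once. In
positive characteristic $A \otimes_k \kbar$ is moreover perfect, which settles
degree $1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Why cohomology is topologized}
For $k = \mathbb{F}_p((t))$, the group
$H^1(k,\mu_p) = k^\times/k^{\times p}$ is infinite. Duality theorems for such
groups, beginning with that of Shatz \cite{Sha64}, are therefore statements
about topological groups, and one has to specify the topology. Two definitions
are in use. \v{C}esnavi\v{c}ius \cite{Ces15} showed that they are equivalent,
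so that one may use whichever is more convenient (see, for example,
\cite[\S3.3]{Ros18}). The purpose of this note is to give a simpler proof of
this equivalence.

Throughout, $k$ is a Hausdorff topological field of characteristic $p \ge 0$
and $G$ is a $k$-group scheme locally of finite type. In statements about
degrees $n \ge 2$, the group $G$ is commutative.

\subsection{The \v{C}ech topology}\label{cech}
Let $L \subset \kbar$ be a finite extension of $k$. The functor
$R \mapsto G(R \otimes L^{\otimes (n+1)})$ on $k$-algebras is a Weil
restriction, represented by a $k$-scheme locally of finite type. The cocycle
condition cuts out a closed subscheme $Z^n_L$. Thus an element
$z \in Z^n_L(R)$ is a \v{C}ech $n$-cocycle for the cover $R \to R \otimes L$,
and it has a class $[z] \in H^n(R,G)$, functorially in $R$. The
\emph{\v{C}ech topology} is the finest topology on $H^n(k,G)$ that makes all
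the maps
\[
Z^n_L(k) \to H^n(k,G), \qquad z \mapsto [z],
\]
continuous. This restates the definition as a direct limit of subquotient
topologies given in \cite[III.\S6]{Mil06} and \cite[\S5.1]{Ces15}.

\subsection{The classifying stack topology}\label{stack}
For a $k$-scheme $X$ locally of finite type, a class $c \in H^n(X,G)$ has a
value $c_x \in H^n(k,G)$ at each $x \in X(k)$. The \emph{classifying stack
topology} \cite[\S\S2.5, 3.1, 3.2]{Ces15} is the finest topology on $H^n(k,G)$
that makes all the maps
\[
X(k) \to H^n(k,G), \qquad x \mapsto c_x,
\]
continuous. Continuity is a local condition, so it is enough to use affine
$X$. For $n = 1$ this is the topology of \cite[\S2]{MB01} for the stack
$\mathbf{B}G$, which explains the name.

\subsection{The hypotheses on the field}\label{hyp}
Following \cite{Ces15}, we call $k$ \emph{\'etale-open} (resp.,
\emph{finite-closed}) if \'etale (resp., finite) morphisms of $k$-schemes
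locally of finite type induce open (resp., closed) maps on $k$-points. Local
fields have both properties. For $p > 0$ we also consider the condition
\begin{equation}\label{F}\tag{F}
[k^{1/p} : k] < \infty \quad\text{and}\quad
k \to k^{1/p},\ x \mapsto x^{1/p}, \ \text{ is continuous},
\end{equation}
where $k^{1/p}$ carries its $k$-vector space topology.

In degree $1$, \cite[Thm.~5.11]{Ces15} assumes that $k$ is \'etale-open, that
its finite extensions are finite-closed, and that $[k:k^p] < \infty$ if
$p > 0$. These assumptions imply \eqref{F}. Indeed, the $p$-th power map
$\varphi$ of the finite extension $k^{1/p}$ comes from a finite endomorphism
of $\bA^1$, so it is closed. The preimage of a closed set
$Z \subset k^{1/p}$ under $x \mapsto x^{1/p}$ is $k \cap \varphi(Z)$, which is
therefore closed in $k$.

Consequently, the following statement contains the whole comparison theorem of
\cite{Ces15}, namely, Remark~5.2 and Theorems~5.11 and~6.5 of op.~cit.,
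together with the discreteness of the classifying stack topology for
$n \ge 2$.

\begin{thm}[Remark \ref{H0}, Theorems \ref{H1} and \ref{Hn}]\label{main}
Suppose that $k$ is \'etale-open.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The two topologies on $H^0(k,G)$ coincide.
\item If $p = 0$, or if $p > 0$ and \eqref{F} holds, then the two topologies
on $H^1(k,G)$ coincide.
\item If $G$ is commutative and $n \ge 2$, then both topologies on $H^n(k,G)$
are discrete.
\end{enumerate}
\end{thm}

\subsection{The approach through stacks}
In degree $1$, the proof in \cite{Ces15} first treats a finite connected $G$
by embedding it into $\mathrm{GL}_N$ and analyzing the connecting map in each
topology. It then passes to an arbitrary $G$ by d\'evissage and twisting. The
openness statements that it needs are deduced from the openness of smooth
morphisms of algebraic stacks, which in turn rests on a theorem on lifting
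points of stacks \cite[Prop.~4.3, Prop.~2.9, Thm.~B.5]{Ces15}. In degrees
$n \ge 2$ the two topologies receive separate treatments: a study of schemes
of cochains for one \cite[\S6]{Ces15}, and an appeal to a theorem of To\"en
\cite[3.4]{Toe11} for the other \cite[Prop.~3.5]{Ces15}.

\subsection{The approach through germs}
To understand $x \mapsto c_x$ near a point of $X(k)$, we pull $c$ back to the
ring $A$ of germs of continuous $k$-valued functions at that point. The
topological hypotheses then become algebraic properties of $A$.
\'Etale-openness makes $A$ Henselian, so for $n \ge 2$ the class $c$ becomes
constant over $A$. Condition \eqref{F} makes $A \otimes \kbar$ perfect, so for
$n = 1$ the class $c$ becomes trivial over $A \otimes \kbar$, and a
trivialization supplies a cocycle for $c_x$ that depends continuously on $x$.
This last step is the reason for working with $A$ and not with a Henselization
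of $X$: the $p$-th root of a regular function is continuous, but is rarely
regular.

The argument uses no algebraic stacks, no twisting, no topological properties
of maps in long exact sequences, and no case of To\"en's theorem as input.

\begin{rem}
According to \cite[Rem.~1.6]{Ces15}, Gille and Moret-Bailly also obtained the
degree $1$ comparison for Henselian valued fields with separable completion,
and the definition in \S\ref{stack} for $n \ge 2$ is theirs. For affine
groups, a related comparison with a differently defined \v{C}ech topology
appears in \cite{BT14}; see \cite[Rem.~1.7]{Ces15}.
\end{rem}

\begin{rem}
No result of \cite{Ces15} is assumed below, but we keep four of its ideas: the
universal cocycle (Lemma~5.3 there), the use of a Frobenius kernel
(Lemma~5.8), the embedding into a smooth group by a pushout (Lemma~6.4), and
the deduction of discreteness from constancy over a Henselian ring
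(Proposition~3.5). Our Proposition~\ref{constant} is known for smooth groups
\cite[11.7]{Gro68}, over excellent rings \cite[3.4]{Toe11}, and for groups of
finite type \cite[Prop.~B.13]{Ces15}; we prove it by dimension shifting.
Proposition~\ref{perfect-torsor} is a folklore Frobenius argument (compare
\cite[Lemma~5.7]{Ces15} for fields).
\end{rem}

\begin{rem}
Lemma~\ref{henselian} is classical for $\mathbb{R}$ and $\mathbb{C}$. For the
local homeomorphism property on which it relies, see \cite[\S3.1]{GGMB14} and
\cite[\S6]{Joh25}. Lemma~\ref{perfect} is a form of Kato's relative
perfectness \cite{Kat86}. Encoding a topology by rings of continuous functions
is also the viewpoint of condensed mathematics, which is applied to local
duality in \cite{Art24} and \cite{Laz26}.
\end{rem}

\subsection{The contents of the note}
In \S\ref{germs} we establish the two properties of the ring of germs. We
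treat degrees $n \le 1$ in \S\ref{deg1} and degrees $n \ge 2$ in
\S\ref{deg2}. The latter section uses a classical vanishing theorem of
Grothendieck, whose short proof is recalled in Appendix~\ref{app}.

\subsection{Notation, conventions, and standard facts}\label{conv}
Cohomology, torsors, and quotients refer to the fppf topology. Unadorned
tensor products are over $k$, and $k^s$ is the separable closure of $k$ in an
algebraic closure $\kbar$. Finite dimensional $k$-vector spaces have the
product topology with respect to any basis. For $X$ locally of finite type
over $k$, the set $X(k)$ has its usual topology \cite[Prop.~3.1]{Con12}. We
use the following facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S-str}
There is a finite connected normal subgroup $H \subset G$ with $G/H$ smooth,
and $H = 1$ if $p = 0$
\cite[VII$_{\mathrm A}$, 8.3; VI$_{\mathrm B}$, 1.6.1]{SGA3}. The quotient of
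$G$ by a closed normal subgroup is a $k$-group scheme locally of finite type
\cite[VI$_{\mathrm A}$, 3.2]{SGA3}, and it is smooth if $G$ is.

\item\label{S-res}
If $B \to B'$ is a finite free map of $k$-algebras, then
$\Res_{B'/B}(G_{B'})$ is a $B$-group scheme locally of finite presentation,
and it is smooth if $G$ is \cite[7.6/4--5]{BLR90}. (The reference applies
because the connected components of $G$ are quasi-projective
\cite[A.3.5]{CGP10}.)

\item\label{S-hens}
For a smooth scheme over a Henselian local ring, every rational point of the
closed fiber lifts to a section \cite[18.5.17]{EGA}. Hence a scheme that is
smooth and surjective over a strictly Henselian local ring has a section. So
does such an algebraic space, as one sees by passing to an \'etale cover.

\item\label{S-lim}
A $G$-torsor is an algebraic space locally of finite presentation over its
base \cite[Tag 04SK]{SP}, so its functor of points commutes with filtered
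direct limits of rings. For commutative $G$, so do the functors $H^n(-,G)$
(the fppf form of \cite[VII, 5.9]{SGA4}; see also
\cite[III.1.16--1.17]{Mil80}).

\item\label{S-alg}
If $A$ is a Henselian local $k$-algebra with residue field $k$ and $K/k$ is
algebraic, then $A \otimes K$ is Henselian local with residue field $K$,
because it is a filtered union of finite local $A$-algebras. In particular,
$A \otimes k^s$ and $A \otimes \kbar$ are strictly Henselian.
\end{enumerate}

\section{The ring of germs of continuous functions}\label{germs}

The hypotheses of \S\ref{hyp} enter the proof only through
Lemmas~\ref{henselian} and~\ref{perfect} of this section.

\subsection{The setup}\label{setup}
Let $X$ be an affine $k$-scheme of finite type and let $x \in X(k)$. For an
open $V \subset X(k)$, let $\cC(V)$ be the $k$-algebra of continuous functions
$V \to k$. The \emph{ring of germs at $x$} is
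\[
\textstyle A := \varinjlim_{V \ni x} \cC(V).
\]
Regular functions are continuous, so $\cC(V)$ and $A$ are $\cO(X)$-algebras.
For $v \in V$, a subscript $v$ denotes pullback along the evaluation map
$\cC(V) \to k$ at $v$. The composite $\cO(X) \to \cC(V) \to k$ is the point
$v \in X(k)$, so this notation is consistent with that of \S\ref{stack}.

\begin{lemma}\label{continuous}
If $Y$ is a $k$-scheme locally of finite type and $y \in Y(\cC(V))$, then the
map $V \to Y(k)$, $v \mapsto y_v$, is continuous.
\end{lemma}

\begin{proof}
Given $v \in V$, choose an $f \in \cC(V)$ with $f(v) \neq 0$ such that $y$
sends $\Spec \cC(V)[1/f]$ into an affine open of $Y$, and embed this open into
an affine space. On the neighborhood $\{f \neq 0\}$ of $v$, the coordinates of
our map have the form $g/f^m$ with $g \in \cC(V)$, so they are continuous.
\end{proof}

\begin{lemma}\label{henselian}
If $k$ is \'etale-open, then $A$ is a Henselian local ring with residue
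field~$k$.
\end{lemma}

\begin{proof}
A germ that does not vanish at $x$ is a unit, so $A$ is local with residue
field $k$. By \cite[Tag 04GG]{SP}, it remains to show that for a monic
$f \in A[T]$ of degree $d$, every simple root $t \in k$ of the reduction $f_x$
lifts to a root of $f$.

View $\bA^d$ as the space of monic polynomials of degree $d$, and let
$W \subset \bA^d \times \bA^1$ be the scheme of pairs consisting of a
polynomial and a simple root of it. The projection $W \to \bA^d$ is \'etale.
The continuous map $W(k) \to k^d$ is open by assumption, and it is locally
injective because the diagonal of an \'etale morphism is an open immersion.
It therefore has a continuous local inverse sending $f_x$ to $(f_x,t)$.
Composing this inverse with the germ $v \mapsto f_v$ gives the required root.
\end{proof}

\begin{lemma}\label{perfect}
If $p > 0$ and \eqref{F} holds, then $A \otimes \kbar$ is perfect, that is,
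its Frobenius endomorphism is bijective.
\end{lemma}

\begin{proof}
For a finite extension $L/k$, a choice of basis shows that $A \otimes L$ is
the ring of germs at $x$ of continuous $L$-valued functions. These rings are
reduced, so their union $A \otimes \kbar$ is reduced. By \eqref{F}, the
pointwise $p$-th root of any $f \in A$ lies in $A \otimes k^{1/p}$. The $p$-th
powers in $A \otimes \kbar$ thus form a subring that contains both $A$ and
$\kbar$, so every element is a $p$-th power.
\end{proof}

\section{Comparison of the topologies on $H^1(k,G)$}\label{deg1}

The goal of this section is Theorem~\ref{H1}. We begin with the parts of the
comparison that are formal.

\begin{rem}\label{H0}
Both topologies on $H^0(k,G)$ are the usual topology of $G(k)$. For the
\v{C}ech topology, this holds because $Z^0_L = G$ by descent. For the other
topology, it holds because the maps of \S\ref{stack} are induced by morphisms
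$X \to G$, one of which is the identity of $G$.
\end{rem}

\begin{lemma}\label{finer}
For every $n$, a subset of $H^n(k,G)$ that is open in the classifying stack
topology is open in the \v{C}ech topology.
\end{lemma}

\begin{proof}
The inclusion of an affine open $\Spec R \subset Z^n_L$ is a cocycle in
$Z^n_L(R)$. Its class $c \in H^n(R,G)$ satisfies $c_z = [z]$ for every
$k$-point $z$ of $\Spec R$. Hence $z \mapsto [z]$ is continuous for the
classifying stack topology.
\end{proof}

For the converse we need one algebraic fact.

\begin{prop}\label{perfect-torsor}
Let $B$ be a strictly Henselian local $k$-algebra, assumed perfect if $p > 0$.
Then every $G$-torsor $P$ over $B$ has a section.
\end{prop}

\begin{proof}
Let $H \subset G$ be as in \ref{S-str}. The $G/H$-torsor $P/H$ is smooth and
surjective over $B$, so it has a section by \ref{S-hens}. The preimage of this
section in $P$ is an $H$-torsor. It is affine, say equal to $\Spec B'$, and it
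suffices to find a $B$-algebra map $B' \to B$. If $p = 0$, then $B' = B$.

If $p > 0$, choose a power $q$ of $p$ such that the augmentation ideal
$I \subset \cO(H)$ satisfies $I^q = 0$. The coaction
$\rho\colon B' \to B' \otimes \cO(H)$ satisfies
$\rho(b) - b \otimes 1 \in B' \otimes I$ for all $b \in B'$, so
$\rho(b^q) = b^q \otimes 1$. Thus $b^q$ is $H$-invariant, which means that it
lies in $B$. Since $B$ is perfect, $b \mapsto (b^q)^{1/q}$ is a ring
homomorphism $B' \to B$, and it is the identity on $B$.
\end{proof}

\begin{thm}\label{H1}
Suppose that $k$ is \'etale-open and, if $p > 0$, that \eqref{F} holds. Then
the \v{C}ech topology and the classifying stack topology on $H^1(k,G)$
coincide.
\end{thm}

\begin{proof}
Let $P$ be a $G$-torsor over an affine $k$-scheme $X$ of finite type, with
class $c$, and let $x \in X(k)$. By Lemma~\ref{finer}, it suffices to show
that $v \mapsto c_v$ is continuous near $x$ for the \v{C}ech topology.

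Let $A$ be the ring of germs at $x$. The ring
\[
\textstyle A \otimes \kbar = \varinjlim_{V,L} \cC(V) \otimes L
\]
is strictly Henselian by Lemma~\ref{henselian} and \ref{S-alg}, and for
$p > 0$ it is perfect by Lemma~\ref{perfect}. By
Proposition~\ref{perfect-torsor}, $P$ has a section over it. By \ref{S-lim},
$P$ then has a section over $\cC(V) \otimes L$ for some open $V \ni x$ and
some finite $L/k$. The cocycle $z \in Z^1_L(\cC(V))$ of this section
represents the pullback of $c$ to $\cC(V)$, so $c_v = [z_v]$ for all
$v \in V$. On $V$, the map $v \mapsto c_v$ is therefore the composite
\[
V \xrightarrow{\ v \mapsto z_v\ } Z^1_L(k) \longrightarrow H^1(k,G).
\]
The first map is continuous by Lemma~\ref{continuous}, and the second by the
definition of the \v{C}ech topology.
\end{proof}

\begin{eg}
If $1 < [k:k^p] < \infty$, then \eqref{F} is also necessary in
Theorem~\ref{H1}, already for $G = \alpha_p$. To see this, set $K := k^{1/p}$.
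Every $\alpha_p$-torsor over $k$ has the form $y^p = x$ with $x \in k$, and
$\alpha_p(L) = 0$ for every field $L$. So for $L \supset K$ the set $Z^1_L(k)$
maps bijectively to $H^1(k,\alpha_p)$ and is the subspace
$\{1 \otimes y - y \otimes 1 : y \in K\}$ of $L \otimes L$. With the \v{C}ech
topology, $H^1(k,\alpha_p)$ is thus the vector space $K/k$, the torsor
$y^p = x$ corresponding to $x^{1/p}$.

Suppose that the two topologies coincide, and let $\lambda\colon K \to k$ be a
nonzero linear form that vanishes on $k$. The torsor $y^p = x$ over $\bA^1$
shows that $x \mapsto \lambda(x^{1/p})$ is continuous. Then so is
$x \mapsto \lambda(a x^{1/p}) = \lambda((a^p x)^{1/p})$ for each $a \in K$.
Every linear form on $K$ is $y \mapsto \lambda(ay)$ for some $a$, so \eqref{F}
holds.
\end{eg}

\section{Comparison of the topologies on $H^n(k,G)$ for $n \ge 2$}\label{deg2}

We now prove Theorem~\ref{Hn}. Condition \eqref{F} plays no role here.

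\subsection{The setup}
In this section $G$ is commutative and $A$ is any Henselian local $k$-algebra
with residue field $k$. We call a class in $H^n(A,G)$ \emph{constant} if it is
pulled back from $H^n(k,G)$.

\begin{lemma}\label{efface}
For $n \ge 1$ and $c \in H^n(A,G)$, there is a smooth commutative $k$-group
scheme $E$ containing $G$ as a closed subgroup such that $c$ maps to $0$ in
$H^n(A,E)$.
\end{lemma}

\begin{proof}
Let $H \subset G$ be as in \ref{S-str}, and let $H^D$ be its Cartier dual. As
in \cite[2.2.1]{Beg80}, $H = \underline{\mathrm{Hom}}(H^D,\bG_m)$ is a closed
subgroup of the smooth group $U := \Res_{H^D/k} \bG_m$. Embed $H$
antidiagonally into $G \times U$ and set $G' := (G \times U)/H$. Then $G'$ is
smooth, being an extension of $G/H$ by $U$, and $G = \Ker(G' \to U/H)$ is a
closed subgroup of it.

By \ref{S-alg} and Proposition~\ref{vanishing}, $H^n(A \otimes k^s, G') = 0$.
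By \ref{S-lim}, $c$ therefore maps to $0$ in $H^n(A \otimes L, G')$ for some
finite separable $L/k$. The group $E := \Res_{L/k}(G'_L)$ is smooth by
\ref{S-res} and contains $G'$ as the closed subgroup of $0$-cocycles.
Pushforward of abelian fppf sheaves along the finite \'etale map
$\Spec(A \otimes L) \to \Spec A$ is exact, because \'etale locally on the
target it is a finite product. Hence $H^n(A,E) = H^n(A \otimes L, G')$,
compatibly with the maps from $H^n(A,G')$, and $c$ maps to $0$ in this group.
\end{proof}

\begin{prop}\label{constant}
If $n \ge 2$, or if $n = 1$ and $G$ is smooth, then every $c \in H^n(A,G)$ is
constant.
\end{prop}

\begin{proof}
We induct on $n$, for all $G$ simultaneously. Choose $E$ as in
Lemma~\ref{efface}. The quotient $Q := E/G$ is smooth by \ref{S-str}, and
$c = \delta(c')$ for some $c' \in H^{n-1}(A,Q)$, where $\delta$ is the
connecting map of
\[
0 \to G \to E \to Q \to 0.
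\]
This sequence is defined over $k$, so $\delta$ preserves constant classes. If
$n \ge 2$, then $c'$ is constant by induction, and hence so is $c$.

If $n = 1$ and $G$ is smooth, then $E \to Q$ is smooth. Let $c'_0 \in Q(k)$ be
the reduction of $c' \in Q(A)$. The point $c' - c'_0 \in Q(A)$ reduces to $0$,
which lifts to $E(k)$. By \ref{S-hens}, $c' - c'_0$ lifts to $E(A)$. Thus
$c = \delta(c'_0)$ is constant.
\end{proof}

\begin{thm}\label{Hn}
If $k$ is \'etale-open, $G$ is commutative, and $n \ge 2$, then the \v{C}ech
topology and the classifying stack topology on $H^n(k,G)$ are both discrete.
\end{thm}

\begin{proof}
Let $X$ be an affine $k$-scheme of finite type, let $c \in H^n(X,G)$, and let
$A$ be the ring of germs at a point $x \in X(k)$. By Lemma~\ref{henselian} and
Proposition~\ref{constant}, $c$ agrees over $A$ with some $a \in H^n(k,G)$. By
\ref{S-lim}, the two classes already agree over $\cC(V)$ for some open
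$V \ni x$, so $c_v = a$ for all $v \in V$. The maps of \S\ref{stack} are
therefore locally constant, and the classifying stack topology is discrete. By
Lemma~\ref{finer}, so is the \v{C}ech topology.
\end{proof}

\appendix

\section{Smooth groups over strictly Henselian rings}\label{app}

The following statement is the local form of Grothendieck's theorem that
\'etale and flat cohomology agree for smooth groups \cite[11.7]{Gro68}. We
include a proof for completeness. It follows Grothendieck's plan, except that
the smoothness of the coboundary map is read off from a splitting of the
\v{C}ech complex.

\begin{prop}\label{vanishing}
If $G$ is a smooth commutative $k$-group scheme and $B$ is a strictly
Henselian local $k$-algebra, then $H^n(B,G) = 0$ for $n \ge 1$.
\end{prop}

\begin{proof}
We induct on $n$, for all $B$ simultaneously. A class $c \in H^n(B,G)$
vanishes on an fppf cover, and hence, by \cite[17.16.2 and 18.5.11]{EGA}, over
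some nonzero finite free $B$-algebra $B_0$. The $(i+1)$-fold tensor power
$B_i$ of $B_0$ over $B$ is a finite product of strictly Henselian local rings,
so $H^j(B_i,G) = 0$ for $0 < j < n$. By the \v{C}ech-to-derived functor
spectral sequence, $c$ is then the class of a cocycle $z \in Z^n(B)$, where
\[
C^i := \Res_{B_i/B}(G_{B_i})
\qquad\text{and}\qquad
Z^i := \Ker(d\colon C^i \to C^{i+1}).
\]
By \ref{S-res}, the $B$-group schemes $C^i$ are smooth, so the $Z^i$ are
locally of finite presentation.

After base change to $B_0$, the cover $\Spec B_0 \to \Spec B$ acquires a
section. This section gives a contracting homotopy of the complex of group
schemes $0 \to G \to C^0 \to C^1 \to \cdots$. Over $B_0$ we therefore have
$C^{n-1} \cong Z^{n-1} \times Z^n$, with $d$ the second projection. The factor
$Z^{n-1}$ is smooth over $B_0$, being a retract of $C^{n-1}$. By faithfully
flat descent, $d\colon C^{n-1} \to Z^n$ is smooth and surjective already over
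$B$. Its fiber over $z$ has a $B$-point by \ref{S-hens}, so $z$ is a
coboundary and $c = 0$.
\end{proof}

\end{document}
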